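\documentclass[11pt]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{Im}
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title{Real surfaces without maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real algebraic curve of genus $g$ has at most $g+1$ real components, and is called maximal if it has that many. For every even $d\ge 6$ and every sufficiently large $d$, we construct smooth surfaces of degree $d$ in $\PP^3$ that have real points but contain no maximal curve. We also find the order of the unavoidable loss in Harnack's problem: for curves cut out by surfaces of degree $k$, the least number of missing components is always at most $3d^2k$, and for large $d$ this is optimal up to a constant factor.
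\end{abstract}

\maketitle

\section{Introduction}

This paper is about Harnack's problem on a real algebraic surface, which asks how many real components the curves on it can have. Let $C$ be a smooth projective geometrically connected curve of genus $g$ over $\R$. By the Harnack--Klein inequality, its \emph{defect}
$$
  \delta(C)=g+1-b_0(C(\R))
$$
is non-negative, and $C$ is \emph{maximal} (an M-curve) if $\delta(C)=0$. For smooth surfaces $X\subset\PP^3$ of degree $d$ with $X(\R)\ne\emptyset$, we show that
\begin{itemize}
\item[---] $X$ need not contain any maximal curve, already when $d=6$;
\item[---] all curves on $X$ may have defect at least proportional to their degree;
\item[---] for large $d$, the least defect in $|\cO_X(k)|$ has order $d^2k$ in the worst case.
\end{itemize}

Harnack \cite{Har} found maximal curves of every degree in the plane, and Hilbert \cite{Hil} did the same on the hyperboloid. For toric surfaces see \cite{Viro,Mik}. On an arbitrary surface with real points, Harnack's method still gives curves in $|\cO_X(k)|$ with defect $O(k)$, while the genus grows like $k^2$. Curves with such a linear defect were studied by Gayet and Welschinger \cite{GW}, who proved that they are exponentially rare. An irregular surface may have a simple obstruction to removing the linear term, namely a map onto a curve of large defect. For surfaces in $\PP^3$, which are simply connected, it was to our knowledge an open question whether maximal curves always exist.

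\subsection{Even degree}

The answer is negative, even when the real locus is a sphere.

\begin{theorem}[=\ref{thm:even}]
\label{ithm:even}
Let $d\ge 6$ be even. There are $c>0$ and a non-empty open set of smooth real surfaces $X\subset\PP^3$ of degree $d$, with $X(\R)$ diffeomorphic to $S^2$, such that
$$
  \delta(C)\ge c\deg\gamma
$$
for every real curve $C$ and every non-constant real morphism $\gamma\colon C\to X$. In particular, $X$ contains no maximal curve.
\end{theorem}

\subsection{The size of the defect}

Write $\delta_X(k)$ for the least defect of a smooth real curve in $|\cO_X(k)|$. Its worst-case behaviour is as follows.

\begin{theorem}[\ref{thm:harnack}+\ref{thm:large}]
\label{ithm:order}
There are absolute constants $c>0$ and $d_0$ such that:
\begin{enumerate}
\item
Every smooth real surface $X\subset\PP^3$ of degree $d\ge2$ with $X(\R)\ne\emptyset$ satisfies
$$\delta_X(k)\le 3d^2k\qquad\text{for all }k\ge1.$$
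\item
For every $d\ge d_0$, even or odd, a non-empty open set of such surfaces satisfies
$$\delta_X(k)\ge c\,d^2k\qquad\text{for all }k\ge1.$$
These surfaces contain no maximal curve, in any linear system.
\end{enumerate}
\end{theorem}

Part (1) is a quantitative form of the classical construction. The new part is (2).

\subsection{Hyperbolicity}

The obstruction comes from complex analysis. The complement of the real locus in a maximal curve is a union of planar domains, and this forces the curve to contain large holomorphic discs. We make this precise in two ways.

For Theorem \ref{ithm:even} we start from Demailly's inequality \cite{Dem}, by which the genus of a curve in a Kobayashi hyperbolic projective variety is at least proportional to its degree. We prove that this remains true if one counts only the genus lying \emph{outside a small ball} (Theorem \ref{thm:local}). We then find hyperbolic surfaces with just one real point, using the deformation method of Duval \cite{Duv}. On nearby smooth surfaces, all the ovals are trapped in the ball.

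In odd degree the real locus cannot be made small. For Theorem \ref{ithm:order}(2) we instead bound the defect in terms of the size of the largest disc in $X$ (Theorem \ref{thm:islands}), and construct surfaces whose discs have size $O(d^{-1/2})$. The bound is a count of islands in the sense of Ahlfors \cite{Ahl}. It is close to the proof of de Th\'elin's laminarity criterion \cite{dT}, which was first applied to real curves in \cite{GW}.

\subsection{Remarks}

(a) The lower bounds hold for arbitrary morphisms $C\to X$. So they also exclude singular curves with maximal normalisation.

(b) The lower bound in large degree is proved for hypersurfaces of any dimension $\ge2$.

(c) We do not decide whether surfaces without maximal curves exist in degree 4, or in odd degrees $3\le d<d_0$. We have not computed $c$ or $d_0$.

\subsection{Notation}

We use the following notation, with $N\ge 3$ fixed.

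\medskip
\begin{tabular}{ll}
$\PP^N$ & complex projective space, with the usual real structure\\
$\omega$, $\|\cdot\|$ & Fubini--Study form and metric, scaled so that a line has area 1\\
$\deg\gamma$ & $\int_C\gamma^*\omega$, the degree of $\gamma\colon C\to\PP^N$\\
$Q$ & the quadratic form $x_0^2+\dots+x_N^2$\\
$\D$, $\D_\rho$, $\D(z,\rho)$ & the open discs $|\zeta|<1$, $|\zeta|<\rho$, $|\zeta-z|<\rho$ in $\C$\\
$Z_r$ & closed $r$-neighbourhood of a compact set $Z\subset\PP^N$\\
$\beta(Z)$ & $\sup\|\gamma'(0)\|$ over holomorphic $\gamma\colon\D\to\PP^N$ with image in $Z$\\
$g(W)$ & sum of the genera of the components of a compact\\
 & oriented surface $W$, possibly with boundary
\end{tabular}
\medskip

\noindent
Real curves are smooth, projective and geometrically connected, and varieties are identified with their complex points. An \emph{entire curve} is a non-constant holomorphic map $\C\to\PP^N$. A subset of $\PP^N$ is \emph{hyperbolic} if it contains no entire curve.

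\section{Harnack's construction}
\label{sHarnack}

Harnack \cite{Har} raises the degree of a plane curve by adding a fixed line and perturbing. On a surface the line is replaced by a plane section, as in \cite{GW}. We need the dependence on $d$, so we give a proof. It performs all the steps at once, in the manner of Viro's patchworking \cite{Viro}.

\begin{theorem}
\label{thm:harnack}
Let $X\subset\PP^3$ be a smooth real surface of degree $d\ge2$ with $X(\R)\ne\emptyset$. Then $\delta_X(k)\le3d^2k$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Choose a smooth real plane section $B=X\cap\{h=0\}$ with a real point, and let $b=(d-1)(d-2)/2$ be its genus. Take a real linear form $\ell$ that does not vanish at this point, and local coordinates $(x,y)$ on $X(\R)$ around it, with $y=h/\ell$.

Line bundles of degree $2b$ on $B$ are base point free and have constant $h^0$, and $\Pic^{2b}_B(\R)$ is compact. So there are disjoint closed intervals $I_0,I_1$ of positive length on the $x$-axis with the following property: for $i=0,1$, every real line bundle of degree $2b$ has a real section without zeros on $I_i$. We read the index of $I_i$ modulo 2.

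For each $j\ge0$ there is a real form $s_j$ of degree $j$ such that $\sigma_j=s_j/\ell^j$ is positive on $I_{j+1}$ and changes sign at least $jd-4b$ times on $I_j$. If $jd<2b$, take $s_j=\ell^j$. Otherwise let $E$ be a sum of $jd-2b$ distinct interior points of $I_j$, and lift to $\PP^3$ a real section of $\cO_B(j)(-E)$ that has no zeros on $I_{j+1}$ and the correct sign there. At most $2b$ points of $E$ become multiple zeros.

For small $t>0$, consider
$$
  F=\sum_{i=0}^k t^{i^2}h^{k-i}s_i .
$$
Fix $1\le j\le k-1$ and substitute $y=t^{2j}u$. For $u\neq0$, the equation $F=0$ becomes
$$
  G(x,u)=\sum_{i=0}^k t^{(i-j)^2}u^{j-i}\sigma_i=0.
$$
On the region $x\in I_j$, $t^{3/2}\le|u|\le t^{-3/2}$ we have, uniformly as $t\to0$,
$$
  G=\sigma_j(x,0)+t\,(u\,\sigma_{j-1}+u^{-1}\sigma_{j+1})+o(1),
$$
and $\sigma_{j\pm1}$ lie between two positive constants.

Choose $a_0<\dots<a_\nu$ in $I_j$, with $\nu\ge jd-4b$, at which $\sigma_j(x,0)$ has alternating signs. For $0<i<\nu$, let $\epsilon$ be its sign at $a_{i\pm1}$, and consider the rectangle
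$$
  a_{i-1}\le x\le a_{i+1},\qquad t^{3/2}\le \epsilon u\le t^{-3/2}.
$$
For small $t$, the function $G$ has sign $\epsilon$ on the boundary and sign $-\epsilon$ at $(a_i,\epsilon)$. As $i$ and $j$ vary, these rectangles have disjoint interiors in the $(x,y)$-plane. Perturb $F$ so that it cuts out a smooth curve $C\subset X$. Each rectangle then contains a component of $C(\R)$ in its interior. Since $C$ has genus $1+dk(k+d-4)/2$,
$$
  \delta(C)\le 2+\tfrac12dk(k+d-4)-\sum_{j=1}^{k-1}(jd-4b-1)
   =2+\tfrac12 d(d-3)k+(k-1)(4b+1).
$$
This is at most $3d^2k$.
\end{proof}

\section{Setup}
\label{sSetup}

The lower bounds use the real structure of a curve through the following fact.

\begin{lemma}
\label{lem:genus}
Let $C$ be a real curve and $W\subset C\setminus C(\R)$ a compact subsurface with smooth boundary. Then $g(W)\le\delta(C)$.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $C$ and $s=b_0(C(\R))$. As $C\setminus C(\R)$ has at most two components, the real circles span an isotropic subspace $V\subset H_1(C,\R)$ of dimension at least $s-1$. The image of $H_1(W,\R)$ lies in $V^\perp$, and the intersection form has rank $2g(W)$ on it. Hence $2g(W)\le\dim V^\perp/V\le 2g-2(s-1)$.
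\end{proof}

\begin{lemma}
\label{lem:degree}
Let $E\subset\PP^N$ be a compact set disjoint from some hypersurface. There are a compact set $K\subset\PP^N\setminus E$ and $a>0$ such that
$$
  \int_{\gamma^{-1}(K)}\gamma^*\omega\ \ge\ a\deg\gamma
$$
for every holomorphic map $\gamma$ from a compact Riemann surface to $\PP^N$.
\end{lemma}

\begin{proof}
Let $F=0$ be the hypersurface, of degree $e$. Choose a smooth hermitian metric on $\cO(e)$ in which $F$ has norm 1 near $E$. Its Chern form $\theta$ is cohomologous to $e\omega$, and its support $K$ misses $E$. As $\theta\le A\omega$ for some $A>0$, we can take $a=e/A$.
\end{proof}

We will use the reparametrisation lemma of Brody and Zalcman in this form.

\begin{lemma}[\cite{Bro,Zal}]
\label{lem:brody}
Let $\gamma_k\colon\D\to\PP^N$ be holomorphic maps whose derivatives are not uniformly bounded on some compact subset of $\D$. Then, along a subsequence, there are affine maps $\alpha_k$ of $\C$ such that $\gamma_k\circ\alpha_k$ converges locally uniformly on $\C$ to an entire curve. In particular, the same conclusion holds for every sequence of entire curves $\gamma_k$.
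\end{lemma}

\begin{lemma}
\label{lem:open}
If $Z\subset\PP^N$ is compact and hyperbolic, then $\beta(Z)<\infty$ and $\beta(Z_r)\to\beta(Z)$ as $r\to0$. In particular, $Z_r$ is hyperbolic for small $r$.
\end{lemma}

\begin{proof}
Let $r_k\to0$ and let $\gamma_k\colon\D\to Z_{r_k}$ be holomorphic. By Lemma \ref{lem:brody} the derivatives are locally bounded, so a subsequence converges to a disc in $Z$. This gives the first two claims. A set with finite $\beta$ contains no entire curve, by rescaling.
\end{proof}

\section{Genus outside a small ball}
\label{sLocal}

Throughout this section, $Z\subset\PP^N$ is a compact hyperbolic set containing the point $p=[1:0:\dots:0]$. Write $B_r$ for the closed Euclidean ball of radius $r$ around $p$ in the chart $x_0\ne0$. Note that $B_r\subset Z_r$.

We will cut out of a curve its part in $B_r$, and fill the holes with discs. The resulting map is no longer holomorphic, which leads to the following notion.

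\begin{definition}
A continuous map $\gamma$ from a Riemann surface to $\PP^N$ is \emph{$r$-holomorphic} if it is holomorphic on the open set $\gamma^{-1}(\PP^N\setminus B_r)$.
\end{definition}

Brody's bound on the derivative survives for such maps.

\begin{proposition}
\label{prop:schwarz}
There are $0<r<\frac12$ and $A>0$ such that every $r$-holomorphic map $\gamma\colon\D\to Z_r$ with $\gamma(0)\notin B_1$ satisfies $\|\gamma'(0)\|\le A$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ so small that a set of diameter $\le\eta$ lies in a unitary translate of $B_1$, and lies in $B_1$ itself if it meets $B_{1/2}$. We claim that there are $r,\rho\in(0,\frac12)$ such that
\begin{equation}
\label{eq:osc}
  \diam\gamma(\D_\rho)\le\eta\qquad\text{for every $r$-holomorphic }\gamma\colon\D\to Z_r.
\end{equation}
This is enough. Indeed, if $\gamma(0)\notin B_1$, then $\gamma(\D_\rho)$ misses $B_{1/2}$. So $\gamma$ is holomorphic on $\D_\rho$, and Cauchy's estimate applies.

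Suppose the claim is false. For all large $k$, there is then a $\frac1k$-holomorphic map $\gamma_k\colon\D\to Z_{1/k}$ with $\diam\gamma_k(\D_{1/k})>\eta$. Consider the closed discs $\overline\D(z,\rho)\subset\overline\D_{1/2}$ whose image under $\gamma_k$ has diameter $\ge\eta$. By uniform continuity they form a compact family. Choose one of them, $\overline\D(z_k,\rho_k)$, that minimises $\rho/(\frac12-|z|)$. The minimum $\mu_k$ is at most $2/k$. Put
$$
  f_k(\zeta)=\gamma_k(z_k+\rho_k\zeta),\qquad |\zeta|<1/\mu_k .
$$
Then $\diam f_k(\overline\D)\ge\eta$. If $\mu_k|\zeta|<\frac12$, the disc with centre $z_k+\rho_k\zeta$ and radius $\rho_k/2$ has ratio less than $\mu_k$. Hence, for every fixed $\zeta\in\C$,
$$
  \diam f_k(\D(\zeta,\tfrac12))<\eta\qquad\text{for large }k.
$$
So on $\D(\zeta,\frac12)$ the map $f_k$ is either holomorphic with values in a unitary translate of $B_1$, or takes values in $B_1$. In the second case, each of its affine coordinates is holomorphic wherever it has modulus $>1/k$. By Cauchy's estimate in the first case and Lemma \ref{lem:rado} in the second, the sequence $(f_k)$ is equicontinuous at $\zeta$.

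Therefore a subsequence converges locally uniformly to a continuous map $f\colon\C\to Z$, and $\diam f(\overline\D)\ge\eta$. The map $f$ is holomorphic outside $f^{-1}(p)$. Near a point of $f^{-1}(p)$, each affine coordinate of $f$ is continuous, and holomorphic off its zero set. It is then holomorphic, by Rad\'o's theorem \cite[Ch.~12]{Rud}. So $f$ is an entire curve in $Z$, a contradiction.
\end{proof}

\begin{theorem}[Small real locus]
\label{thm:local}
There are $r,c>0$, depending only on $Z$, with the following property. If $C$ is a real curve and $\gamma\colon C\to\PP^N$ is a non-constant morphism with $\gamma(C)\subset Z_r$ and $\gamma(C(\R))\subset B_{r/2}$, then $\delta(C)\ge c\deg\gamma$.
\end{theorem}

\begin{proof}
Take $r$ from Proposition \ref{prop:schwarz}. By Sard's theorem, there is $r'\in(r/2,r)$ such that $\gamma$ is transverse to the sphere $\partial B_{r'}$. Then
$$
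  W=\gamma^{-1}(\PP^N\setminus\operatorname{int}B_{r'})
$$
is a compact subsurface of $C\setminus C(\R)$ with real-analytic boundary. Glue a disc conformally to each boundary circle. This embeds $W$ in a compact Riemann surface $S$, possibly disconnected, with $g(S)=g(W)$. As $B_{r'}$ is convex, $\gamma|_W$ extends to a continuous map $\hat\gamma\colon S\to Z_r$ that sends the new discs into $B_{r'}$. This map is $r$-holomorphic.

Let $S_i$ be a component of $S$, of genus $g_i$, and put $U_i=S_i\setminus\hat\gamma^{-1}(B_1)$. Proposition \ref{prop:schwarz} applies to $\hat\gamma\circ u$, for every holomorphic $u\colon\D\to S_i$ with $u(0)\in U_i$. If $g_i\le1$, then $u'(0)$ can be arbitrarily large, so the derivative of $\hat\gamma$ vanishes on $U_i$. If $g_i\ge2$, take $u$ to be a universal covering. We find that on $U_i$ the form $\hat\gamma^*\omega$ is at most a fixed multiple of the Poincar\'e area form of $S_i$, whose total mass is $4\pi(g_i-1)$. Summing over $i$ gives
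$$
  \int_{\gamma^{-1}(\PP^N\setminus B_1)}\gamma^*\omega\ \le\ A'\,g(W),
$$
with $A'$ depending only on $Z$. The left-hand side is at least $a\deg\gamma$, by Lemma \ref{lem:degree} with $E=B_1$. Finally, $g(W)\le\delta(C)$ by Lemma \ref{lem:genus}.
\end{proof}

\section{Construction of the surfaces in even degree}
\label{sEven}

Let $N=3$ and $d=2m\ge6$. To apply Theorem \ref{thm:local} we need a hyperbolic surface with a single real point. We follow Duval's construction of a hyperbolic sextic \cite{Duv}, which deforms a union of planes and treats the double lines one at a time. Here the planes come in complex conjugate pairs, and the signs are controlled at each step.

\begin{notation}
Choose linear forms $p_1,\dots,p_d$ with $p_{i+m}=\bar p_i$ (indices modulo $d$), any four of them linearly independent. Write $P_i$ for the plane $p_i=0$ and $L_{ij}=P_i\cap P_j$ for the \emph{double lines}. A \emph{triple point} is a point on three of the planes. Each $P_i$ contains $d-1$ double lines, no three of them concurrent. Each double line contains $d-2$ triple points, and double lines meet only at triple points.

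The form $\Pi=p_1\cdots p_d$ is real and non-negative on $\R^4$. Its real zeros are the real points of the \emph{real lines} $L_{i,i+m}$. The other double lines come in conjugate pairs, and no $P_i$ contains both members of a pair.
\end{notation}

\begin{definition}
Let $T$ be a finite set of points on the double lines, none of them triple. We call $T$ \emph{admissible} if, for every $i$, there is no entire curve in $P_i$ that meets $\bigcup_{j\ne i}L_{ij}$ only at points of $T$.
\end{definition}

\begin{lemma}
\label{lem:admissible}
There is a real form $s$ of degree $d$ such that
\begin{enumerate}
\item the zeros of $s$ on the double lines form an admissible set;
\item on the real points of the real lines, $s$ is non-negative and has a zero.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The first line.} Let $L=L_{1,1+m}$. In each $P_i$ choose four double lines different from $L$, and a fifth double line. By Borel's theorem \cite[Ch.~VII]{Lang}, an entire curve in a plane that omits four lines in general position lies in one of the three diagonals of the quadrilateral they form. Each diagonal meets the fifth line at one point, which is not a vertex of the quadrilateral. Choose $q\in L(\R)$ different from these finitely many points and from the triple points. An entire curve in $P_i$ that meets the double lines only at $q$ would omit three points of a diagonal. So $\{q\}$ is admissible, by Picard's theorem.

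Start with $s=\ell^d$, where $\ell$ is a real linear form that vanishes at $q$ and at no triple point. Its only zero on $L$ is $q$.

\emph{The other lines.} Suppose that $s$ is real and vanishes at no triple point. Suppose also that its zero set $T$ on a conjugation-invariant union $\Lambda$ of double lines is admissible. We add to $\Lambda$ a new line $L_{ab}$ together with its conjugate. Put
$$
  g_{ab}=p_e\,p_f\prod_{j\ne a,b}p_j,\qquad e,f\notin\{a,b\}.
$$
This form vanishes identically on every double line other than $L_{ab}$, and its zeros on $L_{ab}$ are the triple points. If $L_{ab}$ is not real, let $g=g_{ab}+\bar g_{ab}$. If it is real, take $f=e+m$ and let $g=g_{ab}$. In that case $g>0$ on $L_{ab}(\R)$, because no triple point is real.

Now replace $s$ by $s+\lambda g$, with $\lambda>0$. This changes nothing on $\Lambda$ or at the triple points. As $\lambda\to\infty$, the set $T_\lambda$ of zeros on the new lines tends to the triple points. If $L_{ab}$ is real, then $s+\lambda g>0$ on $L_{ab}(\R)$ for large $\lambda$. We claim that $T\cup T_\lambda$ is admissible for large $\lambda$. The lemma then follows by induction.

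If the claim fails, there are a plane $P_i$, a sequence $\lambda_k\to\infty$, and entire curves $\gamma_k$ in $P_i$ that meet its double lines only in $T\cup T_{\lambda_k}$. As $T$ is admissible, $P_i$ contains a new line $L'$, and it contains only one. By Lemma \ref{lem:brody}, we may assume that $\gamma_k$ converges to an entire curve $\gamma$ in $P_i$. By Hurwitz's theorem,
\begin{itemize}
\item for $L_{ij}\ne L'$, either $\gamma$ lies in $L_{ij}$ or it meets $L_{ij}$ only in $T$;
\item either $\gamma$ lies in $L'$ or it meets $L'$ only at triple points.
\end{itemize}
Suppose $\gamma$ lies in a double line $L''\subset P_i$. Then it omits the points $L''\cap L_{ij}$ with $L_{ij}\ne L',L''$. There are at least $d-3\ge3$ of them, which is impossible. So $\gamma$ lies in no double line. Every triple point of $P_i$ is on some $L_{ij}\ne L'$, so $\gamma$ omits all triple points, and hence omits $L'$. Thus $\gamma$ meets the double lines of $P_i$ only in $T$, a contradiction.
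\end{proof}

\begin{proposition}
\label{prop:solitary}
There is a real form $F$ of degree $d$ such that the surface $F=0$ is hyperbolic, $F\ge0$ on $\R^4$, and $F$ has exactly one zero in $\PP^3(\R)$, which is a non-degenerate minimum.
\end{proposition}

\begin{proof}
Take $s$ from Lemma \ref{lem:admissible}, and let $T$ be its zero set on the double lines. For $\epsilon>0$ put
$$
  \tau_\epsilon=\min_{\PP^3(\R)}\frac{\Pi/\epsilon+s}{Q^m},\qquad
  s_\epsilon=s-\tau_\epsilon Q^m,\qquad F_\epsilon=\Pi+\epsilon s_\epsilon.
$$
Then $F_\epsilon$ is non-negative and has a real zero. By \ref{lem:admissible}(2), we have $\tau_\epsilon\le0$. Hence, as $\epsilon\to0$, the points where the minimum is attained accumulate on the real zeros of $\Pi$. There $s\ge0$, so $\tau_\epsilon\to0$ and $s_\epsilon\to s$.

We claim that $\{F_\epsilon=0\}$ is hyperbolic for small $\epsilon$. Otherwise Lemma \ref{lem:brody} gives $\epsilon_k\to0$ and entire curves $\gamma_k$ in $\{F_{\epsilon_k}=0\}$ that converge to an entire curve $\gamma$ in some $P_i$. Suppose $s$ does not vanish at $\gamma(z)$. On a fixed neighbourhood of $z$, the curves $\gamma_k$ with $k$ large avoid $\{s_{\epsilon_k}=0\}$, and therefore avoid all the planes. By Hurwitz's theorem, for each $j\ne i$ either $\gamma$ lies in $L_{ij}$ or it meets $L_{ij}$ only in $T$. If $\gamma$ lies in a double line, it omits the $d-2$ triple points of that line, which is impossible. If it does not, this contradicts the admissibility of $T$.

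Fix such an $\epsilon$, and choose real coordinates in which $p=[1:0:0:0]$ is a zero of $F_\epsilon$. For small $\epsilon'>0$, the form
$$
  F=F_\epsilon+\epsilon'(x_1^2+x_2^2+x_3^2)\,Q^{m-1}
$$
still defines a hyperbolic surface, by Lemma \ref{lem:open}. Its only real zero is $p$, and this is a non-degenerate minimum.
\end{proof}

\begin{theorem}[Even degree]
\label{thm:even}
Let $d\ge6$ be even. There are $c>0$ and a non-empty open set of smooth real surfaces $X\subset\PP^3$ of degree $d$, with $X(\R)\cong S^2$, such that $\delta(C)\ge c\deg\gamma$ for every non-constant real morphism $\gamma\colon C\to X$ from a real curve.
\end{theorem}

\begin{proof}
Take $F$ from Proposition \ref{prop:solitary}, with its real zero at $p$. Let $Z=\{F=0\}$, and take $r$ and $c$ from Theorem \ref{thm:local}. For small $t>0$, the surface $F=tx_0^d$ lies in the interior of $Z_r$. By the Morse lemma, its real locus is a sphere in the interior of $B_{r/2}$, consisting of non-singular points. These properties persist under small real perturbations, and the smooth surfaces form a dense open subset of such perturbations. For any of them, a real morphism $\gamma\colon C\to X$ sends $C(\R)$ into $X(\R)\subset B_{r/2}$. So Theorem \ref{thm:local} applies.
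\end{proof}

\section{Hypersurfaces of large degree}
\label{sLarge}

We return to arbitrary $N\ge3$, and drop all assumptions on the real locus.

\begin{theorem}[Defect and discs]
\label{thm:islands}
There is $a>0$, depending only on $N$, with the following property. Let $Z\subset\PP^N$ be compact and hyperbolic, and let $\gamma\colon C\to\PP^N$ be a non-constant real morphism from a real curve, with image in $Z$. Then
$$
  \delta(C)\ \ge\ \Bigl(\frac{a}{\beta(Z)^2}-1\Bigr)\deg\gamma .
$$
\end{theorem}

\begin{proof}
The positive constants $a_1,a_2,A$ below depend only on $N$.

\emph{Choice of a projection.} The set $\PP^N(\R)$ is disjoint from the quadric $Q=0$. Let $K$ be the compact set given by Lemma \ref{lem:degree}. Take $x\in K$, a unit tangent vector $v$ at $x$, and a real linear form $\ell_0$ with $\ell_0(x)\ne0$. For $\phi=\ell_1/\ell_0$, both $\im\phi(x)$ and $d\phi(v)$ are non-zero $\R$-linear functions of the real linear form $\ell_1$; the first is non-zero because $x$ is not real. So we can arrange that $\im\phi(x)>0$ and $d\phi(v)\ne0$.

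By compactness, there are finitely many such functions $\phi_i$, and compact sets $K_i$ on which $\phi_i$ is regular with $\im\phi_i>0$, that satisfy the following. For every tangent vector $v$ at a point $x\in K$, there is an $i$ with $x\in K_i$ and $|d\phi_i(v)|\ge a_1\|v\|$. Also, $|d\phi_i(v)|\le A\|v\|$ at all points of $K_i$.

Put $f=\phi_i\circ\gamma$, and let $n(w)$ be the number of points of $\gamma^{-1}(K_i)$ where $f=w$. By Lemma \ref{lem:degree} and the change of variables formula, for some $i$ the function $f$ is non-constant and
$$
  \int_\C n(w)\,d\mathrm{Area}(w)\ \ge\ a_2\deg\gamma .
$$
Fix this $i$. Then $f\colon C\to\PP^1$ is a real morphism of degree at most $\deg\gamma$.

\emph{Lower bound for the ramification.} Let $\rho=2A\beta(Z)$. Fix a closed disc $D$ in the upper half-plane whose interior contains all the sets $\phi_j(K_j)$. We may assume that $2\rho$ is less than their distance to $\partial D$, as otherwise the theorem is trivial for small $a$. Averaging over the translates of the lattice $2\rho\,\Z[\sqrt{-1}]$, we find one translate $G$ with
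$$
  \sum_{w\in G}n(w)\ \ge\ \frac{a_2\deg\gamma}{4\rho^2}.
$$
The discs $\D(w,\rho)$ with $w\in G$ and $n(w)>0$ are disjoint, and lie in $D$.

Let $z\in\gamma^{-1}(K_i)$ with $f(z)=w\in G$, and let $V$ be the component of $f^{-1}(\D(w,\rho))$ containing $z$. Suppose that $f|_V$ has degree 1, with inverse $\sigma$. Then $\zeta\mapsto\gamma(\sigma(w+\rho\zeta))$ is a disc in $Z$, and its derivative $v$ at $0$ satisfies
$$
  \rho=|d\phi_i(v)|\le A\beta(Z)=\rho/2.
$$
This is absurd. So $f|_V$ has degree $e\ge2$. Then $V$ contributes at most $e$ to $n(w)$, and by the Riemann--Hurwitz formula it carries ramification at least $e-1\ge e/2$. Hence the total ramification $R$ of $f$ over $D$ satisfies
\begin{equation}
\label{eq:lower}
  R\ \ge\ \frac{a_2\deg\gamma}{8\rho^2}.
\end{equation}

\emph{Upper bound for the ramification.} Enlarge $D$ slightly, so that $\partial D$ contains no critical value. As $f$ is real, $W=f^{-1}(D)$ is a compact subsurface of $C\setminus C(\R)$. It has at most $\deg f$ boundary circles, so $\chi(W)\ge-2g(W)-\deg f$. By Riemann--Hurwitz and Lemma \ref{lem:genus},
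$$
  R=\deg f-\chi(W)\le 2\deg\gamma+2\delta(C).
$$
Combine this with \eqref{eq:lower}.
\end{proof}

It remains to find hypersurfaces with small discs. We pull back hyperbolic ones by the symmetric powers of Latt\`es maps, a standard family of endomorphisms of $\PP^N$ that goes back to Ueda.

\begin{lemma}
\label{lem:lattes}
There are real endomorphisms $\Phi_n$ of $\PP^N$, given by forms of degree $n^2$, such that $\beta(\Phi_n^{-1}(Y))=O(1/n)$ as $n\to\infty$, for every fixed hyperbolic hypersurface $Y$.
\end{lemma}

\begin{proof}
Let $\wp$ be the Weierstrass function of the square lattice. Then $\wp(nz)=f_n(\wp(z))$ for a real rational function $f_n$ of degree $n^2$. Identify $\PP^N$ with $\operatorname{Sym}^N\PP^1$, and put $\Phi_n=\operatorname{Sym}^Nf_n$. It pulls back the hyperplane of divisors through a given point to a sum of $n^2$ hyperplanes, so it is given by forms of degree $n^2$. The map
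$$
  \pi\colon\C^N\to\PP^N,\qquad (z_1,\dots,z_N)\mapsto\sum_j[\wp(z_j)]
$$
satisfies $\Phi_n(\pi(z))=\pi(nz)$. It is the quotient by a discrete cocompact group of isometries. It is Lipschitz, has discrete fibres, and paths can be lifted along it.

There is $\eta>0$ such that a path in $\C^N$ has diameter $\le1$ whenever its image under $\pi$ has diameter $\le\eta$. Otherwise, translating and truncating a sequence of counterexamples and passing to a Hausdorff limit, we would get a connected set with more than one point in a fibre of $\pi$.

As $\beta(Y)<\infty$, there is $\rho>0$ such that every holomorphic map $\D\to Y$ sends $\D_\rho$ to a set of diameter $\le\eta$. Let $\gamma\colon\D\to\Phi_n^{-1}(Y)$ be holomorphic. Lift its restriction to a radius of $\D_\rho$ to a path $u$ in $\C^N$. Then $nu$ lifts the restriction of $\Phi_n\circ\gamma$, so $u$ has diameter $\le1/n$. Hence $\diam\gamma(\D_\rho)=O(1/n)$, uniformly in $\gamma$. Cauchy's estimate gives $\|\gamma'(0)\|=O(1/n)$.
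\end{proof}

\begin{theorem}[Large degree]
\label{thm:large}
There are $c>0$ and $d_0$, depending only on $N$, such that for every $d\ge d_0$ the following holds. There is a non-empty open set of smooth real hypersurfaces $X\subset\PP^N$ of degree $d$, with $X(\R)\ne\emptyset$, such that
$$
  \delta(C)\ge c\,d\deg\gamma
$$
for every non-constant real morphism $\gamma\colon C\to X$ from a real curve. In particular, if $N=3$, then $\delta_X(k)\ge c\,d^2k$ for all $k\ge1$.
\end{theorem}

\begin{proof}
By Brotbek's theorem \cite{Brot}, in every sufficiently large degree there is a non-empty Zariski open set of hyperbolic hypersurfaces in $\PP^N$. Such a set contains real hypersurfaces. Fix real hyperbolic hypersurfaces $Y$ and $Y'$ of degrees $e$ and $e+1$, with $e$ even.

We first write a large $d$ in terms of boundedly many squares, each of size comparable to $d$. As $e+1$ is prime to $2e$, there is $1\le j\le2e$ with $(e+1)j\equiv d \pmod{2e}$. Let $m\equiv1\pmod{2e}$ be maximal with $2e(e+1)m^2\le d/2$. Then $d=(e+1)jm^2+2eb$ for an integer $b\ge d/(4e)$. Put $n=\lfloor\sqrt b/2\rfloor$, and use Lagrange's theorem to write $b-4n^2=k_1^2+\dots+k_4^2$. Then $k_i=O(\sqrt n)$, and
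$$
  d=(e+1)jm^2+e\sum_{i=1}^4\bigl((n+k_i)^2+(n-k_i)^2\bigr).
$$
The integers $m$ and $n\pm k_i$ are all at least a fixed positive multiple of $\sqrt d$.

Accordingly, consider the real divisor of degree $d$
$$
  X_0=j\,\Phi_m^*Y'+\sum_{i=1}^4\bigl(\Phi_{n+k_i}^*Y+\Phi_{n-k_i}^*Y\bigr).
$$
A holomorphic disc in $X_0$ lies in one of the summands, so $\beta(X_0)=O(d^{-1/2})$ by Lemma \ref{lem:lattes}. By Lemma \ref{lem:open}, all hypersurfaces $X$ close enough to $X_0$ have $\beta(X)\le2\beta(X_0)$. For these, Theorem \ref{thm:islands} gives $\delta(C)\ge c\,d\deg\gamma$ once $d$ is large.

Finally, $\Phi_m^*Y'$ has odd degree, so $X_0$ has a real point. By Bertini's theorem, $X_0$ is a limit of smooth real hypersurfaces through that point. Being smooth with a real point is an open condition, so we get the required open set. For the last claim, note that a curve in $|\cO_X(k)|$ has degree $dk$ when $N=3$.
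\end{proof}

\appendix
\section{Functions that are holomorphic away from their small values}

The proof of Proposition \ref{prop:schwarz} used the following equicontinuity estimate, a companion to Rad\'o's theorem.

\begin{lemma}
\label{lem:rado}
There is an absolute constant $A$ with the following property. Let $0<r<1$, and let $f\colon\D\to\C$ be continuous, with $|f|\le1$, and holomorphic on the set $\{|f|>r\}$. Then
$$
  \diam f(\D_\rho)\le A\bigl(r+(\log\tfrac1\rho)^{-1/2}\bigr)\qquad\text{for }0<\rho<\tfrac14 .
$$
\end{lemma}

\begin{proof}
All implied constants are absolute. The continuous function $\max(|f|^2,r^2)$ is subharmonic. This is clear where $|f|>r$, and at the other points the function attains its minimum. It takes values in $[0,1]$, so its Laplacian has mass $O(1)$ on $\D_{1/2}$. Hence
$$
  \int_{\D_{1/2}\cap\{|f|>r\}}|f'|^2=O(1).
$$
Choose a smooth map $\psi\colon\C\to\C$ with derivative $O(1)$ such that $\psi(w)=0$ for $|w|\le2r$, and $|\psi(w)-w|\le3r$ for all $w$. Then $h=\psi\circ f$ is smooth, and $\int_{\D_{1/2}}|\nabla h|^2=O(1)$. Let $l(t)$ be the length of $h(\partial\D_t)$. By the Cauchy--Schwarz inequality,
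$$
  \int_\rho^{\sqrt\rho}\frac{l(t)^2}{2\pi t}\,dt=O(1).
$$
So $l(t)=O((\log\frac1\rho)^{-1/2})$ for some $t\in[\rho,\sqrt\rho]$. For this $t$, the set $f(\partial\D_t)$ lies in a closed disc $D$ of radius $l(t)+3r$.

Let $w\notin D$ with $|w|>r$. The loop $f|_{\partial\D_t}$ has winding number 0 around $w$. The function $f$ is holomorphic near every solution of $f=w$. It cannot be identically $w$ on a component of $\{|f|>r\}$, since that component would then be closed in $\D$, and so equal to $\D$. Thus the solutions in $\D_t$ are finite in number and have positive local degree. It follows that there are none.

Therefore $f(\D_t)\subset D\cup\overline\D_r$. As $f(\D_t)$ is connected, its diameter is at most $2l(t)+8r$.
\end{proof}

\end{document}
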